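\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\di}{\mathrm d}
\newcommand{\Sint}{S^{01}_{\rm int}}
\newcommand{\Gv}{G^{\rm vot}}
\newcommand{\Gs}{G^{\rm sel}}
\newcommand{\Gl}{G^{\rm loc}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title{Interface tightness for perturbed voter models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
A one-dimensional particle system started with zeros on the left and ones on the
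right has a tight interface if, up to translation, it returns to this state in
finite mean time. Sun, Swart and Yu proved this for biased voter models in which
selection and resampling use the same kernel. We prove it for unrelated kernels,
with no moment condition on one tail of the selection kernel. We also prove
interface tightness and clustering for every sufficiently weak finite-range
perturbation that treats the two types alike, provided the voter kernel has a
moment of order larger than two. This covers the neutral Neuhauser--Pacala,
affine and rebellious voter models with weak heterozygosity selection, and shows
that their parity preserving duals die out when branching is slow. In both
settings, the equilibrium interface converges to that of the voter model as the
perturbation is switched off.
\end{abstract}

\noindent
{\it MSC 2020.} Primary: 82C22; Secondary: 82C24, 82C41, 60K35.\\
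{\it Keywords.} Biased voter model, rebellious voter model, interface tightness,
branching and annihilating random walks.

\tableofcontents

\section{Introduction}

\subsection{Interface tightness}

We study Markov processes $(X_t)_{t\geq0}$ on $\{0,1\}^\Z$ that arise by adding
selection to a voter model. For a configuration $x$, let $x^j$ be $x$ with the
type at $j$ flipped, and write $x(i_1,\ldots,i_n)$ for the word
$x(i_1)\cdots x(i_n)$. For $\eps\in[0,1]$, the generator is
$G^\eps:=\Gv+\eps(\Gs_b+\Gl_q)$, where
\begin{equation}\label{gen}
\begin{aligned}
\Gv f(x)&:=\sum_{i,j}a(j-i)1_{\{x(i)\neq x(j)\}}\{f(x^j)-f(x)\},\\
\Gs_bf(x)&:=\sum_{i,j}b(j-i)1_{\{x(i,j)=10\}}\{f(x^j)-f(x)\},\\
\Gl_qf(x)&:=\sum_jq\big(x(j-R,\ldots,j+R)\big)\{f(x^j)-f(x)\}.
\end{aligned}
\end{equation}
The \emph{resampling kernel} $a$ and the \emph{selection kernel} $b$ are
nonnegative, summable, and zero at the origin. The range $R\geq1$ is finite, and
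$q:\{0,1\}^{2R+1}\to[0,1]$ vanishes on the two constant words. We always assume
that $a$ is irreducible, i.e., that every integer is a sum of points in its
support, and that
\begin{equation}\label{mom}
\sum_{k<0}\big(a(k)+b(k)\big)k^2<\infty\quad\text{and}\quad
\sum_{k>0}a(k)k<\infty.
\end{equation}

Let $\Sint$ be the countable set of configurations that equal $0$ far to the left
and $1$ far to the right. For $x\in\Sint$, let $l(x)$ be the position of the
leftmost one, let $\hat x:=x(l(x)+\cdot)$, and let
$I_k(x):=|\{i:x(i)\neq x(i+k)\}|$ be the number of \emph{$k$-boundaries}. The
\emph{Heaviside state} is $x_0:=1_{[0,\infty)}$. If $X_0\in\Sint$, then
$(\hat X_t)_{t\geq0}$ is a nonexplosive Markov chain that can reach $x_0$ from
every state; see Subsection~\ref{S:elem}.

\begin{defi}[Interface tightness]
The process exhibits interface tightness if $x_0$ is positive recurrent for
$(\hat X_t)_{t\geq0}$. This chain then has a unique invariant law $\nu_\eps$.
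Interface tightness is called strong if $\nu_\eps(I_1)<\infty$.
\end{defi}

The two notions come from \cite{CD95} and \cite{Swa13}. If $a$ is not nearest
neighbor, then the voter transitions alone make the chain irreducible
\cite[Lemma~2.1]{SSY19}, so interface tightness means that all states are
positive recurrent.

For the voter model, Cox and Durrett \cite{CD95} proved interface tightness under
a third moment condition. Belhaouari, Mountford and Valle \cite{BMV07} lowered
this to a second moment, and showed that no moment of smaller order suffices. A
generator proof was given by Sturm and Swart \cite{SS08b}. Sun, Swart and Yu
\cite[Theorem~1.2]{SSY19} treated the biased voter model, in which $q=0$ and $b$
is a multiple of $a$, under condition \eqref{mom}. Their proof rests on an exact
cancellation between the two kernels, and they left the case of different kernels
open. Our first result settles it.

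\begin{theorem}[Arbitrary selection kernels]\label{T:bias}
Let $q=0$, $b\neq0$ and $\eps\in(0,1]$. Under \eqref{mom}, the process exhibits
strong interface tightness.
\end{theorem}

Note that $b$ need not be irreducible, and that its right tail is only required
to be summable. For interfaces with the ones on the left, reflect both kernels.

\subsection{Weak heterozygosity selection}

A second question left open in \cite{SSY19} concerns selection that favors the
locally rare type. There is then no bias to push the hybrid zone together, and
the process need not be monotone. Call $q$ \emph{type symmetric} if
$q(1-w)=q(w)$ for all words $w$.

\begin{theorem}[Type symmetric perturbations]\label{T:sym}
Let $b=0$, and assume that $\sum_ka(k)|k|^p<\infty$ for some $p\in(2,3)$. Put
$\gamma:=3-p$. There are $\eps_0>0$ and $C<\infty$, depending only on $a$, $p$
and $R$, such that the following hold for all type symmetric $q$ and all
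$\eps\in[0,\eps_0]$.
\begin{itemize}
\item[\rm(i)] The process exhibits strong interface tightness. If $X_0=x_0$, then
\begin{equation}\label{Ikbd}
\E[I_k(X_t)]\leq k+Ck^\gamma\qquad(k\geq1,\ t\geq0).
\end{equation}
\item[\rm(ii)] For every initial state in $\{0,1\}^\Z$,
\[
\P[X_t(i)\neq X_t(i+k)]\leq Ck^\gamma t^{-\gamma/2}\qquad(i\in\Z,\ k\geq1,\ t>0).
\]
In particular, all invariant laws are concentrated on the two constant
configurations.
\end{itemize}
\end{theorem}

The standard examples have a competition parameter $\alpha\in[0,1]$. Let $f$ be
the fraction of the $2R$ nearest neighbors of $j$ that disagree with $j$. In the
\emph{neutral Neuhauser--Pacala model} \cite{NP99} and the \emph{affine voter
model} \cite{SS08a}, site $j$ flips at rate $\alpha f+(1-\alpha)f(1-f)$ and
$\alpha f+(1-\alpha)1_{\{f>0\}}$, respectively. In the \emph{rebellious voter
model} \cite{SS08a}, it flips at rate
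\[
\alpha\big(1_{\{x(j-1)\neq x(j)\}}+1_{\{x(j)\neq x(j+1)\}}\big)
+(1-\alpha)\big(1_{\{x(j-2)\neq x(j-1)\}}+1_{\{x(j+1)\neq x(j+2)\}}\big).
\]
Each of these models is dual to a parity preserving system of branching and
annihilating random walks, with branching rate proportional to $1-\alpha$.

\begin{corollary}[Noncoexistence]\label{C:models}
For each of these one-dimensional models there is an $\alpha_0<1$ such that for
$\alpha\in(\alpha_0,1]$, the model exhibits strong interface tightness, it has no
invariant law in which both types coexist, and its dual dies out a.s.\ from every
finite even initial state.
\end{corollary}

Indeed, after dividing the rates by $\alpha$, Theorem~\ref{T:sym} applies with
$\eps=2(1-\alpha)/\alpha$. Survival of the even dual is equivalent to coexistence
by \cite[Lemma~1(a)]{SS08a}. For small $\alpha$, coexistence is known for the
Neuhauser--Pacala model with $R\geq2$ \cite{NP99} and for the rebellious voter
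model \cite[Theorem~4]{SS08a}. So these models have a phase transition, as
conjectured in \cite{SS08a}.

\subsection{Convergence of the equilibrium interface}

Our last result extends \cite[Theorem~1.3]{SSY19}, which is the case $q=0$, $b=a$.

\begin{theorem}[Continuity of the invariant law]\label{T:cont}
Assume either that $q=0$ and $\sum_k(a(k)+b(k))k^2<\infty$, or that we are in the
setting of Theorem~\ref{T:sym}. Then $\nu_\eps\to\nu_0$ in total variation as
$\eps\downarrow0$.
\end{theorem}

\subsection{Relation to earlier work}

The later papers \cite{SSY21,SSY24} concern weak-bias scaling limits, namely a
drifted Brownian interface and the Brownian net. Scaling limits of more general
one-dimensional perturbations are studied in \cite{NRS17}. In these works the
perturbation vanishes as the scale grows, whereas in Theorem~\ref{T:sym} it is
fixed.

An extinct phase for parity preserving branching was predicted by Cardy and
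T\"auber \cite{CT98}. Extinction or interface tightness has been proved for
models with special structure, such as the double branching annihilating random
walk \cite{Sud90}, variants of it \cite{BK11,BN15}, and the swapping voter model
\cite{SS08b}. For the models of Corollary~\ref{C:models}, Swart \cite{Swa13}
showed that strong interface tightness implies noncoexistence. He recorded it as
an open problem to prove either noncoexistence or interface tightness for any
$\alpha<1$. We know of no earlier solution.

We borrow several tools. Lemma~\ref{L:comp}, the limit argument behind
Proposition~\ref{P:crit}, and the plan of Subsection~\ref{S:contbias} are adapted
from \cite[Section~3]{SSY19}. The function $M$ below is, up to a constant, the
weighted midpoint of \cite{SSY21}. Duals that branch into the arguments of a
Boolean function are standard for voter model perturbations \cite{CDP13,NRS17}.
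The Vandermonde determinant is the usual harmonic function for ordered random
walks (see \cite{DW10}), and we pass from a Lyapunov function to moments of a
hitting time as in \cite{AIM96}. The main new ingredients are a recursive rule
that closes branchings of the dual, and a self-improving moment bound for the
resulting excursions.

\subsection{Some open problems}

Does every sufficiently weak finite-range perturbation exhibit interface
tightness, without type symmetry? Property (P) in Subsection~\ref{S:lin} then
fails. It is also open whether a second moment suffices in Theorem~\ref{T:sym},
and whether the models of Corollary~\ref{C:models} have just one critical point.

Theorems~\ref{T:bias}, \ref{T:sym} and \ref{T:cont} are proved in
Sections~\ref{S:bias}, \ref{S:sym} and \ref{S:cont}, respectively. The constants
$c,C\in(0,\infty)$ may change from line to line, and never depend on $\eps$ or on
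time.

\section{Interface tightness with two kernels}\label{S:bias}

\subsection{Elementary observations and outline}\label{S:elem}

Except in Subsection~\ref{S:pfbias}, both $b$ and $q$ are general in this section.
For $k\in\Z$, let $I^{10}_k(x):=|\{i:x(i,i+k)=10\}|$, and define $I^{01}_k$
similarly. On $\Sint$, we have $I^{01}_k-I^{10}_k=\sum_i(x(i+k)-x(i))=k$, and so
\begin{equation}\label{Irel}
I_k=2I^{10}_k+k.
\end{equation}
For all configurations, $I_{-k}=I_k$ and $I_{k+k'}\leq I_k+I_{k'}$. In particular,
$I_k\leq|k|I_1$.

We use a graphical representation. From $i$ to $j$, draw \emph{resampling arrows}
at rate $a(j-i)$ and \emph{selection arrows} at rate $\eps b(j-i)$. The tip of a
resampling arrow copies the type at its tail. The tip of a selection arrow does so
if that type is $1$. At each site, also place \emph{marks} at rate $\eps$. A mark
at $j$ carries an independent uniform variable $\omega\in[0,1]$, and flips $x(j)$
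if $q(x(j-R,\ldots,j+R))>\omega$. We write the new type as
$\varphi(x(j-R,\ldots,j+R))$, where the map $\varphi$ depends on $\omega$. All
values of $\eps$ are coupled by thinning the representation for $\eps=1$. Each
$X_t(i)$ is a.s.\ determined by finitely many arrows, marks and initial types.

Let $\lambda_0:=0$, and let $\lambda$ jump to a site $j<\lambda_{t-}$ whenever, in
the representation for $\eps=1$, an arrow points from $[\lambda_{t-},\infty)$ to
$j$, or a mark appears at $j\geq\lambda_{t-}-R$. By \eqref{mom}, this is a compound
Poisson process with finite mean speed. If $X_0$ vanishes on the negative
integers, then $X_t$ vanishes to the left of $\lambda_t$. The same comparison gives
\begin{equation}\label{left}
G^\eps(-l)\leq C.
\end{equation}
Selection arrows create no zeros, so the rightmost zero is likewise bounded by a
compound Poisson process, whose jump rate is finite by \eqref{mom}. Hence the
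process stays in $\Sint$, and does not explode there.

Since $a(k)>0$ for some $k>0$, the leftmost one can always be erased. Repeating
this, $\hat X$ can reach $x_0$ from every state. In the same way, a configuration
with finitely many ones dies out by time $1$ with positive probability.

We need two standard facts about the process started in $x_0$. First, if
$f,f_1,f_2\geq0$, $f(x_0)=0$ and $G^\eps f\leq f_1-f_2$, then
\begin{equation}\label{dynkin}
\int_0^T\E[f_2(X_t)]\,\di t\leq\int_0^T\E[f_1(X_t)]\,\di t.
\end{equation}
This follows by stopping on exit from finite sets and using monotone convergence.
Second, if interface tightness holds, then the time averaged laws of $\hat X$
converge to $\nu_\eps$ in total variation, and
$T^{-1}\int_0^T\E[f(\hat X_t)]\di t\to\nu_\eps(f)$ for all $f\geq0$.

Let $Z(x)$ be the number of zeros to the right of $l(x)$, and put $M:=l+Z$. For
every $n\leq l(x)$, we have $M(x)=n+|\{i\geq n:x(i)=0\}|$. So $M$ goes up by one at
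each flip $1\mapsto0$, and down by one at each flip $0\mapsto1$. We will see that
$Z$ is a Lyapunov function whose downward drift is the total rate of selection.
The next two results convert this into interface tightness. For $X_0=x_0$, set
\[
\bar I(\eps):=\limsup_{T\to\infty}\frac1T\int_0^T\E[I_1(X_t)]\,\di t.
\]

\begin{proposition}[Few boundaries suffice]\label{P:crit}
{\rm(a)} If $\bar I(\eps)<\infty$, then interface tightness holds and
$\nu_\eps(I_1)=\bar I(\eps)$.

\noindent{\rm(b)} If $\eps_n\to\eps$ and $\sup_n\bar I(\eps_n)<\infty$, then
interface tightness holds for $\eps$, and $\nu_{\eps_n}\Rightarrow\nu_\eps$ in the
product topology on $\{0,1\}^\Z$.
\end{proposition}

\begin{lemma}[Comparison of boundaries]\label{L:comp}
For each $k\geq1$ there is a $c>0$ such that
$\E[I_k(X_{t+1})]\geq c\,\E[I_1(X_t)]$ for all $t$, $\eps$ and initial laws.
\end{lemma}

\subsection{Proof of Theorem~\ref{T:bias}}\label{S:pfbias}

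Put $\Phi_b:=\sum_kb(k)I^{10}_k$. Since $q=0$,
\[
G^\eps M=\sum_ka(k)\big(I^{01}_k-I^{10}_k\big)-\eps\Phi_b=\sum_ka(k)k-\eps\Phi_b.
\]
With \eqref{left}, this gives $G^\eps Z\leq C-\eps\Phi_b$. By \eqref{dynkin},
$\int_0^T\E[\Phi_b(X_t)]\di t\leq CT/\eps$. Choose $k_0$ with $b(k_0)>0$. By
\eqref{Irel} we have $I_{|k_0|}\leq C(1+\Phi_b)$, so Lemma~\ref{L:comp} yields
\begin{equation}\label{IPhi}
\E[I_1(X_t)]\leq C\big(1+\E[\Phi_b(X_{t+1})]\big).
\end{equation}
Thus $\bar I(\eps)<\infty$, and Proposition~\ref{P:crit}(a) applies.\qed

\subsection{Proof of Proposition~\ref{P:crit}}

Let $\eps_n\to\eps$ with $\sup_n\bar I(\eps_n)<\infty$, and let $X^n$ be the
process with parameter $\eps_n$ started in $x_0$. Take any $T_n\geq n$ so large that
\begin{equation}\label{Tn}
\int_0^{T_n+1}\E[I_1(X^n_t)]\,\di t\leq CT_n,
\end{equation}
and let $\pi_n$ be the average of the laws of $\hat X^n_t$ over $t\in[0,T_n]$. We
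claim that every subsequential limit $\pi$ of $\pi_n$, in the product topology, is
an invariant law for $\hat X$ with parameter $\eps$.

Since $I_1$ is lower semicontinuous, $\pi(I_1)\leq C$. So $\pi$-a.e.\
configuration has its leftmost one at the origin, and either lies in $\Sint$ or
has finitely many ones. Choose $\xi^n_0\sim\pi_n$ and $\xi_0\sim\pi$ such that
$\xi^n_0\to\xi_0$ a.s.\ along the subsequence. Run processes $\xi^n$ and $\xi$ from
these states, with parameters $\eps_n$ and $\eps$, using one independent graphical
representation. For each $t$, we have $\xi^n_t\to\xi_t$ a.s., and all these
configurations vanish to the left of $\lambda_t$. Therefore, a.s.,
\begin{equation}\label{alt}
\hat\xi^n_t\to\hat\xi_t\ \text{ if }\xi_t\not\equiv0,\qquad
l(\xi^n_t)\to\infty\ \text{ if }\xi_t\equiv0.
\end{equation}

Flips $1\mapsto0$ occur at total rate at most $CI_1$. Since $l\leq M$ and
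$M(x_0)=0$, it follows that
\[
-Ct\leq\E[l(X^n_t)]\leq C\int_0^t\E[I_1(X^n_s)]\,\di s.
\]
By the Markov property and \eqref{Tn},
\[
\E[l(\xi^n_1)]=\frac1{T_n}\Big(\int_{T_n}^{T_n+1}\E[l(X^n_t)]\,\di t
-\int_0^1\E[l(X^n_t)]\,\di t\Big)\leq C.
\]
As $l(\xi^n_1)\geq\lambda_1$ and $\lambda_1$ is integrable, Fatou's lemma and
\eqref{alt} give $\P[\xi_1\equiv0]=0$. Thus $\pi$ gives no mass to configurations
with finitely many ones, and $\pi(\Sint)=1$. The law of $\hat\xi^n_t$ is within
total variation distance $2t/T_n$ of $\pi_n$. So \eqref{alt} shows that
$\hat\xi_t\sim\pi$, proving the claim.

A chain that has an invariant law and can reach $x_0$ from every state is positive
recurrent at $x_0$, and its invariant law is unique. Taking $\eps_n$ constant
therefore proves (a). For (b), choose $T_n$ so large that, in addition, $\pi_n$ is
within total variation distance $1/n$ of $\nu_{\eps_n}$.\qed

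\subsection{Proof of Lemma~\ref{L:comp}}

Follow the resampling arrows backwards from $(i,t+1)$ and $(i+k,t+1)$. By
irreducibility, there is a finite sequence of allowed backward steps leading from
$i+k$ to $i+1$. If the steps to the right are taken first, then this path never
visits $i$. With probability at least some $c>0$, during one unit of time the
second walk takes exactly these steps, the first does not move, and neither meets
a mark or the tip of a selection arrow. This event is independent of $X_t$, and on
it $X_{t+1}(i,i+k)=X_t(i,i+1)$. Now sum over $i$.\qed

\section{Interface tightness for type symmetric perturbations}\label{S:sym}

Throughout this section we are in the setting of Theorem~\ref{T:sym}, and constants
depend only on $a$, $p$ and $R$. We put $\theta:=p/2\in(1,\frac32)$ and
$\beta:=p/3\in(\frac23,1)$.

\subsection{The dual process and outline}\label{S:lin}

The map carried by a mark satisfies $\varphi(0\cdots0)=0$ and
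$\varphi(1-w)=1-\varphi(w)$. A Boolean function of two variables with these
properties is a coordinate projection. Hence:
\begin{itemize}
\item[(P)] If the arguments of $\varphi$ are filled with copies of at most two
variables, then the result is identically equal to one of these variables.
\end{itemize}

Extend the graphical representation to negative times, and read it downwards from
a time $T$, called the \emph{horizon}. From now on $t$ denotes reversed time, and
$\cF_t$ is generated by all arrows and marks up to reversed time $t$. A
\emph{lineage} is either \emph{simple} or \emph{split}, and evolves as follows.
\begin{enumerate}
\item A simple lineage occupies one site. At the tip of an arrow it jumps to the
tail, so it jumps by $-k$ at rate $a(k)$.
\item A simple lineage at $z$ that meets a mark becomes split. It records the map
$\varphi$ and acquires $2R+1$ \emph{children}. These are simple lineages at
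$z-R,\ldots,z+R$, which obey the same three rules.
\item As soon as all its children are simple and occupy at most two sites, a split
lineage discards them and becomes simple at the site singled out by (P). This rule
is applied to younger generations first.
\end{enumerate}
Thus a lineage is a finite tree whose \emph{leaves} occupy sites. Its \emph{value}
in a configuration $x$ is $x(z)$ if it is simple at $z$, and is $\varphi$ of the
values of its children otherwise. By (P), the third rule does not change the
value. Therefore:
\begin{equation}\label{dual}
\text{$X_T(i)$ is the value in $X_0$, at reversed time $T$, of the lineage started
at $i$.}
\end{equation}
Two lineages that are simple at the same site and time agree from then on, and we
say that they have \emph{coalesced}.

The \emph{position} $z_t$ of a lineage is its site if it is simple, and the
position of its middle child otherwise. For a lineage that starts simple, let
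$\mu(u):=\E[z_u-z_0]$. Since no reflection symmetry is assumed, we measure
distances in a moving frame, in which site $y$ at time $t$ has the coordinate
$y+\mu(T-t)$. If a lineage is simple at $z$ at time $s$, or splits there at time
$s$, its \emph{displacement} over $[s,s']$ is
\[
\sup_{t\in[s,s']}\ \max_{y\text{ leaf at time }t}\big|y+\mu(T-t)-z-\mu(T-s)\big|.
\]

An \emph{excursion} of a lineage starts when it splits, and ends when it is next
simple, or at the horizon if that comes first. Its \emph{cost} is
\[
Y:=1+\sqrt{\text{length}}+\text{displacement}.
\]
Given that the excursion starts at time $s$, its cost is independent of
$\cF_{s-}$, with a law that depends only on $u=T-s$. Let $\kappa(u):=\E[Y^p]$, and put
\[
K:=\sup_{u\leq T}\kappa(u)\geq1.
\]

An excursion lasts only as long as three of the children stay apart. For three
coalescing random walks, this has probability of order $t^{-3/2}$, so that the
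moment of order $\theta$ is finite. The children make excursions of their own, but
these enter the estimates only through the product $\eps K$. We will show that if
$\eps K$ is small, then $\kappa(T)$ is bounded by a constant that does not depend
on $K$. A continuity argument in $T$ then bounds $\kappa$ uniformly.

To control the children, consider $n\leq2R+1$ lineages that are simple at time $0$.
A time is \emph{quiet} if they are all simple. A \emph{busy period} starts when the
lineages are all simple and a mark hits one of their sites. It ends at the next
quiet time or at the horizon. Let $\sigma$ be its length and $J\in\Z^n$ the change
of the vector of positions. Let $H$ be $1+\sqrt\sigma$ plus the largest of the $n$
displacements over the busy period. Writing $|J|:=\max_{i,j}|J_i-J_j|$, we have
$|J|\leq2H$.

\subsection{Proof of Theorem~\ref{T:sym}}

We need four lemmas, which are proved in Subsections~\ref{S:one}--\ref{S:lyap}.

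\begin{lemma}[Regularity]\label{L:reg}
The function $\mu$ is locally Lipschitz, and $\kappa$ is finite and continuous.
\end{lemma}

\begin{lemma}[One lineage]\label{L:one}
Assume $\eps K\leq1$. Let $s\leq\rho\leq T$ be stopping times, put
$\Delta:=\rho-s$, and consider a lineage that is simple at time $s$. Let $Y_j$ be
the costs of its excursions that start in $(s,\rho]$, and let $\Xi$ be its
displacement over $[s,\rho]$. Then
\[
\E\Big[\Big(\sum_jY_j^2\Big)^\theta\Big]\leq C\eps K\,\E[\Delta+\Delta^\theta]
\quad\text{and}\quad
\E[\Xi^p]\leq C\,\E[\Delta+\Delta^\theta].
\]
\end{lemma}

\begin{lemma}[Busy periods]\label{L:busy}
There is a $\delta\in(0,1]$ such that the following holds if $\eps K\leq\delta$.
Fix the starting time of a busy period and the positions just before it, and let
$\E_y$ denote expectation given that the mark hits the occupied site $y$. Then
\[
\E_y[H^p]\leq CK\quad\text{and}\quad
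\sum_{y\text{ occupied}}\E_y[J_i-J_j]=0\qquad(1\leq i,j\leq n).
\]
\end{lemma}

Let $L$ be the generator of coalescing random walks that jump by $-k$ at rate
$a(k)$. For $z\in\Z^n$, let $d$ and $r$ be the smallest and the largest of the
distances $|z_i-z_j|$, $i\neq j$. We say that a function $f$ of the differences
$z_i-z_j$ is \emph{controlled by} $g$ if for each $z$ with $d>0$ there is a linear
form $\ell_z$ in the differences $J_i-J_j$ such that
\[
f(z+J)-f(z)\leq\ell_z(J)+Cg(z)(1+|J|)^p\qquad(J\in\Z^n).
\]

\begin{lemma}[Lyapunov functions]\label{L:lyap}
{\rm(i)} Let $n=2$ and $g:=d^{\gamma-2}$. There is a function $U$ with
$d^\gamma\leq U\leq Cd^\gamma$ such that $U$ and $d$ are controlled by $g$, and
$LU\leq-cg$ and $Ld\leq Cg$ on $\{d>0\}$.

\noindent{\rm(ii)} Let $n=3$ and $g:=r^{2\beta}d^{\beta-2}\geq r^{p-2}$. There is a
function $V$, controlled by $g$, such that $V=0$ on $\{d=0\}$, while
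$1\leq V\leq Cr^p$ and $LV\leq-cg$ on $\{d>0\}$.
\end{lemma}

We also use a standard moment inequality. Let $A$ be a nondecreasing pure jump
process with $A_0=0$. Assume that the compensators of the sum of its jumps, and of
the sum of their $\theta$-th powers, have densities at most $v$. Then for bounded
stopping times $\rho$,
\begin{equation}\label{ros}
\E[A_\rho^\theta]\leq C\big(v^\theta\,\E[\rho^\theta]+v\,\E[\rho]\big).
\end{equation}
To see this, subtract the compensator, apply the Burkholder--Davis--Gundy
inequality, and use $(\sum u_i^2)^{\theta/2}\leq\sum u_i^\theta$.

Now run a clock only during quiet times, so that each busy period becomes a single
jump. On this \emph{quiet clock}, real time and the vector of positions form a
Markov process, which we stop at the horizon. Let $\cL$ be its generator. On
functions of the positions, it acts as $L$ plus jumps $J$ that occur at rate $\eps$
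for each occupied site. Coalesced lineages have equal coordinates of $J$. By
Lemma~\ref{L:busy}, if $\eps K\leq\delta$ and $f$ is controlled by $g$, then
$\cL f\leq Lf+C\eps Kg$. After decreasing $\delta$, we therefore have for each pair
or triple of lineages at distinct sites
\begin{equation}\label{drift}
\cL U\leq-cd^{\gamma-2},\qquad\cL d\leq Cd^{\gamma-2},\qquad
\cL V\leq-cV^{1-1/\theta}.
\end{equation}
The last bound uses $V^{1-1/\theta}\leq Cr^{p-2}\leq Cg$.

\begin{proposition}[Uniform bound on the cost]\label{P:cost}
There is a constant $K_0$ such that $\kappa(u)\leq K_0$ for all $u\geq0$, whenever
$\eps\leq\eps_0:=\delta/(2K_0)$.
\end{proposition}

\begin{proof}
Suppose first that $\eps K\leq\delta$, and consider an excursion that starts at
time $0$. Let $W$ be the sum of $V$ over all triples of its $2R+1$ children. The
excursion ends at the first quiet time with $W=0$, or at the horizon. Let $S$ be
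its length on the quiet clock. Before time $S$, \eqref{drift} and the subadditivity
of $w\mapsto w^{1-1/\theta}$ give $\cL W\leq-cW^{1-1/\theta}$. With this $c$, set
\[
F(u,w):=\big(cu/\theta+w^{1/\theta}\big)^\theta.
\]
This function is concave in $w$, and
$\partial_uF=cw^{1-1/\theta}\partial_wF$. Hence $F(u,W_u)$, stopped at $S$, is a
nonnegative local supermartingale. Since $W_0\leq C$, we get $\E[S^\theta]\leq C$.

The real length $\tau$ of the excursion is $S$ plus the lengths of the busy periods
of the children. By Lemma~\ref{L:busy}, we may apply \eqref{ros} on the quiet clock
with $v=C\eps K\leq C$. This gives $\E[\tau^\theta]\leq C$. The displacement of the
excursion is at most $R$ plus the largest displacement of a child over $[0,\tau]$.
By Lemma~\ref{L:one}, its $p$-th moment is at most $C$. So there is a constant
$K_0$, which we may take to be at least $\kappa(0)=(1+R)^p$, such that for all $T$,
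\[
\eps\sup_{u\leq T}\kappa(u)\leq\delta\quad\Longrightarrow\quad\kappa(T)\leq K_0.
\]
Now let $\eps\leq\delta/(2K_0)$. If $\kappa$ exceeded $K_0$ somewhere, then by
continuity there would be a $T$ with $\kappa(T)>K_0$ and
$\sup_{u\leq T}\kappa(u)\leq2K_0$. This contradicts the implication.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sym}]
Let $\eps\leq\eps_0$. Then $K\leq K_0$, and \eqref{drift} holds for every horizon.
Start two lineages at $0$ and $k\geq1$. Let $d_t$ be the distance between their
positions, and let $\zeta$ be their coalescence time, whose law does not depend on
the horizon. Let $S$ be the amount of quiet time before $\zeta\wedge T$.

For $d>0$, we have $d^{\gamma-2}+T^{-1}d^\gamma\geq T^{\gamma/2-1}$, as one sees by
comparing $d$ with $\sqrt T$. So by \eqref{drift}, before quiet time $S\leq T$ the
process $e^{-u/T}U$ has drift at most $-cT^{\gamma/2-1}$. Hence
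$\E[S]\leq Ck^\gamma T^{1-\gamma/2}$. Busy periods start at rate at most $2\eps$ and
have mean length at most $CK_0$, so $\E[\zeta\wedge T]\leq C\,\E[S]$. It follows that
\begin{equation}\label{coal}
\P[\zeta\geq T]\leq Ck^\gamma T^{-\gamma/2}\qquad(T>0).
\end{equation}
By \eqref{dual}, this proves (ii).

Next, \eqref{drift} shows that $d+CU$ is a supermartingale on the quiet clock if $C$
is large. Therefore
\begin{equation}\label{dT}
\E[d_T]\leq k+Ck^\gamma.
\end{equation}
Let $X_0=x_0$. By \eqref{dual} and translation invariance, $\E[I_k(X_T)]$ is the
expected number of $j$ for which the two lineages, at time $T$, have different
values in $1_{[j,\infty)}$. This number is zero if $\zeta\leq T$. It is always at
most the diameter of the set of all leaves, since each $\varphi$ maps a constant
word to the same constant. That diameter is $d_T$ if $T$ is quiet. Otherwise it is
at most $d_T+4H$, where $H$ belongs to the last busy period.

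A busy period that starts at $s$ and reaches the horizon has $H^2\geq T-s$. As
$(p-1)/2=1-\gamma/2$, Lemma~\ref{L:busy} gives
\[
\E_y\big[H1_{\{H^2\geq T-s\}}\big]\leq CK_0(T-s)^{\gamma/2-1}.
\]
Integrating over the starting time and using \eqref{coal} and \eqref{dT}, we obtain
\[
\E[I_k(X_T)]\leq k+Ck^\gamma
+C\eps k^\gamma\int_0^Ts^{-\gamma/2}(T-s)^{\gamma/2-1}\,\di s.
\]
The integral is finite and independent of $T$. This proves \eqref{Ikbd}, and strong
interface tightness follows from Proposition~\ref{P:crit}(a).
\end{proof}

\subsection{Proofs of Lemmas~\ref{L:reg} and \ref{L:one}}\label{S:one}

\begin{proof}[Proof of Lemma~\ref{L:reg}]
Every leaf is the endpoint of a line of descent in the system in which rule~3 is
never applied. In that system, the expected sum over all lines of the $p$-th power
of the distance traveled up to time $u$ is at most $e^{2R\eps u}\,\E[\Gamma_u^p]$.
Here $\Gamma$ is a compound Poisson process that jumps by $|k|$ at rate $a(k)$ and
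by $R$ at rate $(2R+1)\eps$. So the largest distance traveled up to time $u$ has a
finite $p$-th moment.

With probability $1-O(h)$, a simple lineage meets no arrow or mark before time $h$,
and then $z_{u+h}-z_0$ has conditional mean $\mu(u)$. The complementary event
contributes $O(h)$ to $\mu(u+h)$, locally uniformly in $u$. Thus $\mu$ is locally
Lipschitz.

Finally, start an excursion at the origin at time $0$, and let $\tau$ be its length
without a horizon. Its cost with horizon $u$ is
\[
1+\sqrt{\tau\wedge u}+\sup_{t\leq\tau\wedge u}\ \max_{y\text{ leaf at time }t}
|y+\mu(u-t)-\mu(u)|.
\]
This is a.s.\ continuous at each fixed $u$. On bounded sets of $u$, it is dominated
by a variable with finite $p$-th moment. So $\kappa$ is finite and continuous.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:one}]
By conditioning on $\cF_s$, we may assume that $s=0$. Let $e(t)$ be the first time
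in $[t,T]$ at which the lineage is simple, or $T$ if there is none. These are
stopping times, nondecreasing and right-continuous in $t$. In the filtration
$\mathcal G_t:=\cF_{e(t)}$, the whole of an excursion is revealed at its starting
time. Since $\cF_t\subset\mathcal G_t$, the time $\rho$ is a $\mathcal G$-stopping
time.

By the strong Markov property, in this filtration the lineage jumps by $-k$ at rate
$a(k)$ and starts excursions at rate $\eps$ while it is simple, and each new cost
satisfies $\E[Y^2]\leq\E[Y^p]\leq K$. The first bound is therefore \eqref{ros} with
$v=\eps K\leq1$.

For the second bound, consider the $\mathcal G$-martingale
\[
N_t:=\E[z_T\mid\mathcal G_t]=z_{e(t)}+\mu(T-e(t)).
\]
By Lemma~\ref{L:reg} it has finite variation, so its quadratic variation $[N]$ is
the sum of its squared jumps. It jumps by $-k$ when the simple lineage does, and by
at most $Y_j$ in absolute value at the start of the $j$-th excursion. Since $a$ has
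a finite $p$-th moment, \eqref{ros} applies to $[N]$ with $v=C$. Hence
\[
\E\big[\sup_{t\leq\rho}|N_t-N_0|^p\big]\leq C\,\E\big[[N]_\rho^\theta\big]
\leq C\,\E[\Delta+\Delta^\theta].
\]
While the lineage is simple, its coordinate in the moving frame is $N_t$. During the
$j$-th excursion, the coordinates of all leaves are within $Y_j$ of the value of $N$
just before that excursion. So $\Xi\leq\sup_{t\leq\rho}|N_t-N_0|+\max_jY_j$, and the
first bound takes care of the last term.
\end{proof}

\subsection{Proof of Lemma~\ref{L:busy}}

Let the busy period be $[s,\rho]$. All lineages at the marked site start the same
excursion, whose cost $Y_0$ satisfies $\E_y[Y_0^p]\leq K$. Let $Y_{ij}$ be the costs
of the excursions of lineage $i$ that start in $(s,\rho]$. The busy period is
covered by these excursions and the first one, so
\[
\sigma\leq Y_0^2+\sum_{i,j}Y_{ij}^2.
\]
Apply Lemma~\ref{L:one} to each lineage, starting from the end of the first
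excursion for those that were hit, and from $s$ for the others. This gives
\[
\E_y[\sigma^\theta]\leq CK+C\eps K\,\E_y[\sigma+\sigma^\theta]
\leq CK+C\eps K\big(1+2\,\E_y[\sigma^\theta]\big).
\]
The left-hand side is finite because $\sigma\leq T$. If $\eps K$ is small, we
conclude that $\E_y[\sigma^\theta]\leq CK$. The displacement bound of
Lemma~\ref{L:one}, applied in the same way, now gives $\E_y[H^p]\leq CK$.

Let $z=(z_1,\ldots,z_n)$ be the positions just before $s$. At time $\rho$, either
all lineages are simple or $\rho=T$. So by the strong Markov property, the mean
position of lineage $i$ at time $T$ is
\[
z_i+\E_y[J_i+\mu(T-\rho)].
\]
We can also compute this mean by looking at lineage $i$ alone. It equals
$z_i+\mu(T-s)$ if $z_i\neq y$. If $z_i=y$, it equals $z_i+\mu(T-s)+m$, for a number
$m$ that depends only on $T-s$. Subtracting the formulas for $i$ and $j$, we get
\[
\E_y[J_i-J_j]=m\big(1_{\{z_i=y\}}-1_{\{z_j=y\}}\big).
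\]
The sum of this over the occupied sites $y$ is zero.\qed

\subsection{Proof of Lemma~\ref{L:lyap}}\label{S:lyap}

We first find functions that work when $d$ is large, and then correct them for
small $d$. All estimates are at points with $d>0$.

\medskip\noindent{\bf Large distances.}
Let $f:=d^\gamma$ if $n=2$. If $n=3$, let $f:=|D|^\beta$, where
$D:=(z_1-z_2)(z_1-z_3)(z_2-z_3)$ satisfies $|D|\asymp dr^2$. In both cases
$f\asymp gd^2$, and derivatives of order $m\leq3$ are bounded by $Cgd^{2-m}$ on
$\{z+J:|J|\leq d/4\}$. We claim that for $J\in\Z^n$,
\begin{equation}\label{taylor}
\Big|f(z+J)-f(z)-\sum_iJ_i\partial_if-\tfrac12\sum_{i,j}J_iJ_j\partial_i\partial_jf\Big|
\leq Cg|J|^p\Big(1\wedge\frac{|J|}d\Big)^{3-p}.
\end{equation}
By translation invariance, we may assume that $\max_i|J_i|\leq|J|$. For
$|J|\leq d/4$, Taylor's formula gives the bound $Cg|J|^3/d$, which suffices. For
$|J|>d/4$, each term on the left is at most $Cg|J|^p$. The only case that is not
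immediate is $n=3$, where
\[
f(z+J)\leq(d+|J|)^\beta(r+|J|)^{2\beta}\leq C\big(r^{2\beta}|J|^\beta+|J|^p\big)
\leq Cg|J|^p,
\]
because $r^{2\beta}=gd^{2-\beta}$ and $g\geq1$.

By \eqref{taylor}, $f$ is controlled by $g$, and $Lf\leq Cg$. Since
$\sum_i\partial_if=0$, dominated convergence also gives
\[
Lf=\tfrac12\Big(\sum_ka(k)k^2\Big)\sum_i\partial_i^2f+o(g)\qquad(d\to\infty),
\]
uniformly in $r$. For $n=2$, we have $\sum_i\partial_i^2f=2\gamma(\gamma-1)g$. For
$n=3$, the polynomial $D$ is harmonic. If the gaps between consecutive points are
$u$ and $v$, then its derivatives in the two outer coordinates have absolute values
$u(u+2v)$ and $v(v+2u)$, so $|\nabla D|\geq cr^2$. Hence
\[
\sum_i\partial_i^2f=\beta(\beta-1)|D|^{\beta-2}|\nabla D|^2\leq-cg.
\]
In both cases, there is thus a $d_0$ such that $Lf\leq-cg$ for $d>d_0$.

\medskip\noindent{\bf A bounded correction.}
The difference of two of the walks jumps by $k$ at rate $a(k)+a(-k)$. Given $m$,
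choose a finite set $\Lambda\supset[-m,m]\cap\Z$ that is connected by these jumps.
Let $\operatorname{dist}$ be the graph distance to $0$ in $\Lambda$. Put
$\psi:=1-\eta^{\operatorname{dist}}$ on $\Lambda$ and $\psi:=1$ off $\Lambda$, where
$\eta\in(0,1)$. At a point of $\Lambda$ at graph distance $j\geq1$, the drift of
$\psi$ is at most $-c(\eta^{j-1}-\eta^j)+C\eta^j$. We fix $\eta$ so small that this
is negative. Now set
\[
\Psi_m(z):=\min_{i<j}\psi(z_i-z_j)\in[0,1].
\]
This vanishes on $\{d=0\}$. At other points there are two possibilities:
\begin{itemize}
\item $\Psi_m(z)=1$. Then $d>m$, and $\Psi_m$ is maximal at $z$, so $L\Psi_m(z)\leq0$.
\item $\Psi_m(z)<1$. Then $d\leq C_m$, and by looking at a minimizing pair we get
$L\Psi_m(z)\leq-c_m<0$.
\end{itemize}
In particular, $\Psi_m$ is controlled by $g$, with $\ell_z=0$.

\medskip\noindent{\bf Two walks.}
The function $U:=f+C_1\Psi_{d_0}$ has the required properties if $C_1$ is large.
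For integers $k\neq0$ and $j$,
\[
|k+j|-|k|-\operatorname{sgn}(k)j\leq2|j|1_{\{|j|>|k|\}}\leq2|j|^p|k|^{1-p}.
\]
Since $1-p=\gamma-2$, this shows that $d$ is controlled by $g$ and that $Ld\leq Cg$.

\medskip\noindent{\bf Three walks.}
Write $\Psi:=\Psi_{d_0}$ and $\chi:=(\sum_{i<j}(z_i-z_j)^2)^\beta\asymp r^{2\beta}$.
Treating $|J|\leq r/4$ and $|J|>r/4$ separately, we find that
\[
|\chi(z+J)-\chi(z)-\nabla\chi(z)\cdot J|\leq Cr^{2\beta-2}|J|^2\leq Cr^{-\beta}g|J|^2.
\]
If $\Psi(z)=1$, then the increments of $\Psi\chi$ from $z$ are at most those of
$\chi$. So the inequality that defines control by $g$ holds at $z$, and
\[
L(\Psi\chi)\leq Cr^{-\beta}g,\qquad Lf\leq-cg.
\]
If $\Psi(z)<1$, then $g\asymp r^{2\beta}$. The same inequality then holds at $z$
because $\chi(z+J)\leq Cg(1+|J|)^p$, and
\[
L(\Psi\chi)\leq\chi L\Psi+Cr^{2\beta-1}\leq-cg+Cr^{-1}g,\qquad Lf\leq Cg.
\]
Choosing first $C_1$ and then $r_0$ large, we get $L(f+C_1\Psi\chi)\leq-cg$ for
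$r>r_0$. Up to translation there are finitely many points with $r\leq r_0$, and
$L\Psi_{r_0}<0$ at each of them. Since $L\Psi_{r_0}\leq0$ everywhere,
\[
V:=f+C_1\Psi\chi+C_2\Psi_{r_0}
\]
has the required properties if $C_2$ is large.\qed

\section{Continuity of the invariant law}\label{S:cont}

\subsection{Proof outline}

Let $l'(x)$ be the position of the rightmost zero of $x$. Once $\nu_\eps(I_1)$ is
known to be bounded as $\eps\downarrow0$, Proposition~\ref{P:crit}(b) gives
$\nu_\eps\Rightarrow\nu_0$ in the product topology. Only finitely many states
$\hat x$ satisfy a given bound on $l'-l$. To prove Theorem~\ref{T:cont}, it then
remains to show that $l'-l$ is tight under $\nu_\eps$ as $\eps\downarrow0$. We treat
the two settings separately.

\subsection{Type symmetric perturbations}

By \eqref{Ikbd} and \eqref{Irel}, we have $\nu_\eps(I_1)\leq C$ and
$\nu_\eps(I^{10}_k)\leq Ck^\gamma$ for $k\geq1$. The map $x\mapsto1-x(-\,\cdot\,)$
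preserves $\Sint$ and $I_1$, and turns the model into another one of the same kind.
So Proposition~\ref{P:crit}(b) applies to the interface as seen from either end.

Fix $k\geq1$ and $\eta>0$. It follows that there is an $m$ such that, for all small
$\eps$, with $\nu_\eps$-probability at least $1-\eta$,
\[
x=1\ \text{ on }(l+m,\,l+m+k]\quad\text{and}\quad
x=0\ \text{ on }[l'-m-k,\,l'-m).
\]
If also $l'-l>2(m+k)$, then the first block lies to the left of the second. Each
residue class modulo $k$ then contains a one followed by a zero, so
$I^{10}_k\geq k$. Hence
\[
\limsup_{\eps\downarrow0}\nu_\eps\big(l'-l>2(m+k)\big)\leq\eta+Ck^{\gamma-1}.
\]
Since $\gamma<1$, this proves tightness.\qed

\subsection{Arbitrary selection kernels}\label{S:contbias}

Now let $q=0$. We may assume that $b\neq0$. For $\delta\in(0,1)$, define
\[
w_i:=(1-\delta)^{\sum_{j<i}x(j)}\quad\text{and}\quad
h^\delta(x):=\delta^{-1}\sum_i(1-x(i))(1-w_i).
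\]
The function $h^\delta$ is the weighted number of inversions of \cite{SSY19}. Put
\[
\rho^a_j:=(1-x(j))\sum_ka(k)x(j-k),\qquad
\Phi_a:=\sum_j\rho^a_j=\sum_ka(k)I^{10}_k,
\]
define $\rho^b_j$ and $\Phi_b$ in the same way, and let
$m_a:=\frac12\sum_ka(k)(k^2-k)$. We quote two results, valid for irreducible $a$
with finite second moment, and rewrite them with the help of \eqref{Irel}:
\begin{align}
\big((1-\delta)\Gv+\delta\Gs_a\big)h^\delta
&\leq\tfrac12\sum_ka(k)(k^2-I_k)=m_a-\Phi_a,\label{SSY1}\\
\nu_0(\Phi_a)&=m_a.\label{SSY2}
\end{align}
These are Lemma~2.2 and Proposition~3.7 of \cite{SSY19}. That paper excludes nearest
neighbor kernels, but \eqref{SSY1} is proved there for each $k$ separately, and
\eqref{SSY2} is trivial for such kernels, since $\nu_0$ is then concentrated on $x_0$.

\begin{lemma}[Bound on weighted boundaries]\label{L:weight}
There is a $c_0>0$ such that, with $\delta:=\eps/(c_0+\eps)$ and
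\[
\Phi^\eps:=\sum_j\big(w_j\rho^a_j+c_0(1-w_j)\rho^b_j\big),
\]
one has $\limsup_{\eps\downarrow0}\nu_\eps(I_1)<\infty$ and
$\limsup_{\eps\downarrow0}\nu_\eps(\Phi^\eps)\leq m_a$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:cont} for $q=0$]
By the lemma and Proposition~\ref{P:crit}(b), $\nu_\eps\Rightarrow\nu_0$ in the
product topology. Choose $k_0$ with $b(k_0)>0$, and $k_1\geq|k_0|$ such that
$a(k)>0$ for some $1\leq k\leq k_1$. Recall that $l=0$ under $\nu_\eps$. For
$m\geq1$, let $E_m$ be the event that $x=1$ on $(m,m+k_1]$ and $l'>m$.

On $E_m$, let $j$ be the first zero beyond $m$ if $k_0>0$, and let $j:=l'$ if
$k_0<0$. In both cases $\rho^a_j\geq c$ and $\rho^b_j\geq c$, with $c$ independent
of $m$. Therefore
\[
\Phi^\eps\geq(1-\delta)^m\sum_{j\leq m}\rho^a_j+c1_{E_m}.
\]
The sum is lower semicontinuous, so Lemma~\ref{L:weight} and \eqref{SSY2} give
\[
c\limsup_{\eps\downarrow0}\nu_\eps(E_m)
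\leq m_a-\nu_0\Big(\sum_{j\leq m}\rho^a_j\Big)
=\nu_0\Big(\sum_{j>m}\rho^a_j\Big).
\]
The right-hand side tends to zero as $m\to\infty$. The $\nu_\eps$-probability of a
zero in $(m,m+k_1]$ converges to its $\nu_0$-probability, which also tends to zero
as $m\to\infty$. So $l'$ is tight.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:weight}]
If $y$ has finitely many ones, then $I^{10}_k(y)=\frac12I_k(y)$. Moreover
$I_k\leq|k|I_1$, while $I_1\leq C\sum_ka(k)I_k$ by irreducibility and subadditivity.
So we can choose $c_0>0$ such that $c_0\Phi_b(y)\leq\Phi_a(y)$ for all such $y$.

For $x\in\Sint$, apply this to $y=x1_{(-\infty,i)}$. Comparing the pairs of sites
that contribute for $x$ and for $y$, we obtain
\[
D_i:=\sum_{j<i}(c_0\rho^b_j-\rho^a_j)\leq e_i,
\]
where
\[
e_i:=c_0\sum_{j<i\leq n}b(j-n)x(n)(1-x(j))+\sum_{n<i\leq j}a(j-n)x(n).
\]
The first moments of $a$ and $b$ give $e_i\leq C$. Their second moments give
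\[
\sum_i(1-x(i))e_i\leq c_0\sum_{k>0}b(-k)kI_k+\sum_{k>0}a(k)\sum_{n=1}^kI_n\leq CI_1.
\]

Flipping a zero at $j$ changes $h^\delta$ by
$-\delta^{-1}(1-w_j)+\sum_{i>j}(1-x(i))w_i$. By the choice of $\delta$,
\[
(1-\delta)G^\eps=\big((1-\delta)\Gv+\delta\Gs_a\big)+\delta\big(c_0\Gs_b-\Gs_a\big).
\]
Hence \eqref{SSY1} yields
\begin{align*}
(1-\delta)G^\eps h^\delta
&\leq m_a-\Phi_a+\sum_j(\rho^a_j-c_0\rho^b_j)(1-w_j)+\delta\sum_i(1-x(i))w_iD_i\\
&\leq m_a-\Phi^\eps+C\delta I_1.
\end{align*}
By \eqref{dynkin} and time averaging,
\begin{equation}\label{budget}
\nu_\eps(\Phi^\eps)\leq m_a+C\delta\,\nu_\eps(I_1).
\end{equation}

The numbers $w_{i-1}-w_i$ are nonnegative and sum to one, and
$w_j=\sum_{i>j}(w_{i-1}-w_i)$. Therefore
\[
c_0\Phi_b-\Phi^\eps=\sum_jw_j(c_0\rho^b_j-\rho^a_j)=\sum_i(w_{i-1}-w_i)D_i\leq C.
\]
Combining this with \eqref{IPhi} and \eqref{budget}, we find that
$\nu_\eps(I_1)\leq C+C\delta\,\nu_\eps(I_1)$. By Theorem~\ref{T:bias},
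$\nu_\eps(I_1)$ is finite, so it is bounded as $\eps\downarrow0$. The second claim
now follows from \eqref{budget}.
\end{proof}

\end{document}
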